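\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,shuffle}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wcS}{\widehat{\mathcal{S}}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\sh}{\shuffle}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
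\numberwithin{equation}{section}

\title[Relations among truncated $t$-adic symmetric MZVs]{All linear relations among truncated $t$-adic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 17B01.}
\keywords{$t$-adic symmetric multiple zeta values, double shuffle relation, multiple harmonic sums, free Lie algebra.}

\begin{document}

\begin{abstract}
Ono, Seki and Yamamoto introduced two truncations of the $t$-adic symmetric multiple zeta values, and proved the harmonic relation for one and the shuffle relation for the other. We determine all linear relations among the two families taken together, both as identities of power series and as congruences modulo any power of $t$. Every identity follows from their double shuffle relation, the reversal relation, and the agreement of the truncations in depth at most one. At $t=0$ there are exactly $k/2-1$ further relations in each even weight $k$. We give them explicitly and show that they do not lift modulo $t^2$. We also determine all polynomial relations at any non-integral value of $t$. Finally, we show that the classification of linear relations does not extend to $t$-adic polynomial relations.
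\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
An \emph{index} is a possibly empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers. It has \emph{weight} $\wt(\bk)=k_1+\dots+k_r$ and \emph{depth} $\dep(\bk)=r$. Throughout the paper, $M$ is a positive integer. We write
\[
\zeta_M(\bk)\coloneqq\sum_{0<n_1<\dots<n_r<M}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Ono, Seki and Yamamoto \cite{OSY} defined the \emph{$*$-truncated} and \emph{$\sh$-truncated $t$-adic symmetric multiple zeta values} (truncated $\wcS$-MZVs) by
\begin{align*}
\zeta^*_{\wcS,M}(\bk)&\coloneqq\sum_{i=0}^r\sum_{\substack{0<n_1<\dots<n_i<M\\-M<n_{i+1}<\dots<n_r<0}}
\frac{1}{n_1^{k_1}\cdots n_i^{k_i}(n_{i+1}+t)^{k_{i+1}}\cdots(n_r+t)^{k_r}},\\
\zeta^{\sh}_{\wcS,M}(\bk)&\coloneqq\sum_{i=0}^r\sum_{\substack{0<n_1<\dots<n_i\\n_{i+1}<\dots<n_r<0\\n_i-n_{i+1}<M}}
\frac{1}{n_1^{k_1}\cdots n_i^{k_i}(n_{i+1}+t)^{k_{i+1}}\cdots(n_r+t)^{k_r}}.
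\end{align*}
Here $n_0=n_{r+1}=0$, and the value at the empty index is $1$. These are rational functions of $t$, which we also regard as elements of $\bQ\jump{t}$. The subscript $\cS$ in place of $\wcS$ indicates the value at $t=0$.

Put $\frH\coloneqq\bQ\langle x,y\rangle$, $z_k\coloneqq yx^{k-1}$ and $z_{\bk}\coloneqq z_{k_1}\cdots z_{k_r}$. The $z_{\bk}$ form a basis of $\frH^1\coloneqq\bQ+y\frH$, which carries the harmonic product $*$ and the shuffle product $\sh$. All maps and products on $\frH^1\jump{t}$ are understood to be $\bQ\jump{t}$-linear and $t$-adically continuous. Let $Z_M$, $Z^\bullet_{\wcS,M}$ and $Z^\bullet_{\cS,M}$, for $\bullet\in\{*,\sh\}$, be the linear maps sending $z_{\bk}$ to the corresponding values. Let $\rho$ be the anti-automorphism of $\frH^1\jump{t}$, with respect to concatenation, given by
\[
\rho(z_k)\coloneqq(-1)^k\sum_{l\ge0}\binom{k+l-1}{l}z_{k+l}t^l .
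\]
If $z_k$ is identified with $n^{-k}$, then $\rho(z_k)$ is the expansion of $(t-n)^{-k}$. In particular, $\rho^2=\mathrm{id}$.

The \emph{double shuffle relation} (DSR) for truncated $\wcS$-MZVs \cite[Theorem 1.6]{OSY} asserts that, for $u,v\in\frH^1$,
\begin{gather}
Z^*_{\wcS,M}(u*v)=Z^*_{\wcS,M}(u)Z^*_{\wcS,M}(v),\tag{H}\label{H}\\
Z^{\sh}_{\wcS,M}\bigl(u\sh v-u\rho(v)\bigr)=0.\tag{S}\label{S}
\end{gather}
Two more relations can be read off from the definitions. The $*$-truncated value is a nested sum over the ordered list $1,\dots,M-1,t-M+1,\dots,t-1$, which is reversed by $n\mapsto t-n$. This gives the \emph{reversal relation}
\begin{equation}
Z^*_{\wcS,M}\bigl(v-\rho(v)\bigr)=0.\tag{R}\label{R}
\end{equation}
Moreover,
\begin{equation}
\zeta^*_{\wcS,M}(\varnothing)=\zeta^{\sh}_{\wcS,M}(\varnothing)=1,\qquad
\zeta^*_{\wcS,M}(k)=\zeta^{\sh}_{\wcS,M}(k)\quad(k\ge1).\tag{D}\label{D}
\end{equation}

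Our aim is to complete this list. The relations \eqref{H} and \eqref{S} concern different sums, so the main question is whether the two truncations are linked in depth greater than one. At $t=0$ they are.

\begin{definition}\label{def:C}
For a non-empty index $\bk$, put
\[
z^{1/2}_{\bk}\coloneqq yx^{k_1-1}\bigl(y+\tfrac x2\bigr)x^{k_2-1}\cdots\bigl(y+\tfrac x2\bigr)x^{k_r-1},
\]
and put $z^{1/2}_\varnothing\coloneqq1$. For an even integer $k\ge2$ and $0\le j<k/2$, we define
\[
C_{k,j}\coloneqq\sum_{\substack{a_1,\dots,a_j\ge1\text{ odd},\ b\ge2\text{ even}\\a_1+\dots+a_j+j+b=k}}z^{1/2}_{(a_1,1,a_2,1,\dots,a_j,1,b)}.
\]
We denote by $v\mapsto v^\flat$ the linear map $z_{\bk}\mapsto z_{\bk}/(\dep(\bk)+1)$.
\end{definition}

\begin{theorem}\label{main1}
For any $k,j$ as above and any $M$, we have
\[
\tfrac12Z^*_{\cS,M}(C_{k,j})=Z_M(C_{k,j})=Z^{\sh}_{\cS,M}(C_{k,j}^\flat).
\]
\end{theorem}

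Since $C_{k,0}=z_k$, the case $j=0$ is trivial. The first non-trivial case $(k,j)=(4,1)$ gives
\begin{multline*}
6\zeta^*_{\cS,M}(1,1,2)+3\zeta^*_{\cS,M}(1,3)+3\zeta^*_{\cS,M}(2,2)\\
=3\zeta^{\sh}_{\cS,M}(1,1,2)+2\zeta^{\sh}_{\cS,M}(1,3)+2\zeta^{\sh}_{\cS,M}(2,2).
\end{multline*}

Our second and principal result says that there is no other linear relation. Let $I_*$ and $I_{\sh}$ be the closed $\bQ\jump{t}$-submodules of $\frH^1\jump{t}$ generated respectively by
\[
u*\bigl(v-\rho(v)\bigr)\qquad\text{and}\qquad u\sh v-u\rho(v)\qquad(u,v\in\frH^1).
\]
Let $\mathfrak D$ be the $\bQ$-span of $1$ and the $z_k$, and let $\mathfrak C$ be the $\bQ$-span of the $C_{k,j}$ with $j\ge1$.

\begin{theorem}[Completeness for linear relations]\label{main2}
Let $u,v\in\frH^1\jump{t}$ and $N\in\bZ_{\ge1}\cup\{\infty\}$, where $t^N=t^{N-1}=0$ if $N=\infty$. The following conditions are equivalent.
\begin{enumerate}
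\item $Z^*_{\wcS,M}(u)\equiv Z^{\sh}_{\wcS,M}(v)\pmod{t^N}$ for infinitely many $M$.
\item The same congruence holds for all $M$.
\item There are $d\in\mathfrak D\jump{t}$ and $C\in\mathfrak C$ such that
\begin{align*}
u&\equiv d+\tfrac12t^{N-1}C\pmod{I_*+t^N\frH^1\jump{t}},\\
v&\equiv d+t^{N-1}C^\flat\pmod{I_{\sh}+t^N\frH^1\jump{t}}.
\end{align*}
\end{enumerate}
\end{theorem}

For $N=\infty$, this is a converse of the DSR: every $t$-adic linear relation among the two families follows from \eqref{H}, \eqref{S}, \eqref{R} and \eqref{D}. For $N=1$, exactly $k/2-1$ relations have to be added in even weight $k$, and none in odd weight (see Remark~\ref{rem:count}).

Our third result treats polynomial relations with finitely many terms.

\begin{theorem}[Completeness for polynomial relations]\label{main3}
Let $\tau\in\bC\setminus\bZ$. A polynomial over $\bC$ in the values $\zeta^*_{\wcS,M}(\bk)$ and $\zeta^{\sh}_{\wcS,M}(\bk)$ at $t=\tau$ vanishes for infinitely many $M$ if and only if it belongs to the ideal generated by the relations \eqref{H} and \eqref{D}.
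\end{theorem}

Taking $\tau$ transcendental, we obtain the same statement for the rational functions themselves, with coefficients in $\bQ(t)$. The relations \eqref{S} and \eqref{R} do not appear here because they involve infinite series.

It is natural to hope for a common generalization of Theorems~\ref{main2} and~\ref{main3}, namely that all $t$-adic polynomial relations follow from the linear ones and \eqref{H}. We show in Proposition~\ref{prop:counter} that this is false, both for $N=1$ and for $N=\infty$. We do not classify these additional non-linear relations.

\subsection{Background}
Kaneko and Zagier \cite{KZ} conjecture that the DSR gives all relations among finite multiple zeta values, and that the symmetric multiple zeta values modulo $\pi^2$ satisfy the same relations. The $t$-adic DSR is due to Jarossay \cite{J}. It is recovered from \eqref{H} and \eqref{S} by letting $M\to\infty$ \cite[Theorem 1.5]{OSY}. Extensions of these relations were obtained by Hirose and Kawamura \cite{HK} and by Kawamura \cite{Ka}. Anzawa \cite{An} and Bachmann and Risan \cite{BR} compare relations of this type with the extended double shuffle relations of multiple zeta values. In their setting, both halves of the DSR are imposed on a single family. Our completeness theorems concern the two truncated families, and make no claim about the relations among the limits.

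The closest earlier result concerns the $\sh$-truncation alone. Kaneko and Zagier \cite[Proposition 12]{KZ} (see also \cite[\S3]{BR}) showed that the kernel of the map $\phi_{\sh}$ of \S\ref{subsec:prelim} is spanned, at $t=0$, by the shuffle relations. This map was also studied by Bachmann, Takeyama and Tasaka \cite{BTT}, and its $t$-adic version by Ono \cite{O}. The main new step in this paper is to find the intersection of its image with the image of its harmonic counterpart.

We borrow several ideas. The description of $\wcS$-MZVs by an adjoint action, used in Lemma~\ref{lem:sh}, is Jarossay's \cite{J}. The elements $z^{1/2}_{\bk}$ represent Yamamoto's interpolated multiple zeta values \cite{Y} at the parameter $1/2$. Lemma~\ref{lem:indep} is a variant of known independence theorems for harmonic sums; see Ablinger and Schneider \cite{AS}.

\subsection{Contents of this paper}
In \S\ref{sec:2}, we translate linear relations into equations in $\frH^1\jump{t}$ and treat each truncation separately. In \S\ref{sec:3}, we show that the relations between the two truncations at $t=0$ are governed by a form of $\mathfrak{sl}_2$, and prove Theorem~\ref{main1}. In \S\ref{sec:4}, we compute the obstruction to lifting these relations and prove Theorem~\ref{main2}. Polynomial relations are the subject of \S\ref{sec:5}.

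\section{Relations for a single truncation}\label{sec:2}

\subsection{Preliminaries}\label{subsec:prelim}
The product $\sh$ is the shuffle of words in $x,y$. The product $*$ has unit $1$ and satisfies
\[
uz_k*vz_l=(u*vz_l)z_k+(uz_k*v)z_l+(u*v)z_{k+l}.
\]
The map $Z_M$ is a $*$-homomorphism. We use the following standard facts \cite{Ho,Re}. A shuffle algebra in characteristic zero is the polynomial algebra on the Lyndon words, and the same holds for $(\frH^1,*)$ with the letters $z_k$. Deconcatenation of words in the $z_k$ is a $*$-homomorphism.

Let $\langle\ ,\ \rangle$ be the pairing, linear in $t$, for which the words in $x,y$ are orthonormal. The transposes of $\sh$ and $*$ are the homomorphisms for concatenation given by
\[
\Delta_{\sh}(x)=x\otimes1+1\otimes x,\quad\Delta_{\sh}(y)=y\otimes1+1\otimes y,\quad
\Delta_*(z_k)=\sum_{i=0}^kz_i\otimes z_{k-i},
\]
where $z_0=1$. For $\bullet\in\{*,\sh\}$, define $\phi_\bullet\colon\frH^1\jump{t}\to\frH^1\jump{t}$ by
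\[
\phi_\bullet(z_{\bk})\coloneqq\sum_{i=0}^r(z_{k_1}\cdots z_{k_i})\bullet\rho(z_{k_{i+1}}\cdots z_{k_r}).
\]
It is shown in the proof of \cite[Theorem 2.5]{OSY} that
\begin{equation}\label{eq:factor}
Z^\bullet_{\wcS,M}=Z_M\circ\phi_\bullet .
\end{equation}
Note that $\phi_{\sh}$ preserves the depth, and that $\phi_*=\phi_{\sh}$ on $\mathfrak D\jump{t}$.

\subsection{Independence of nested sums}
Fix $\tau\in\bC\setminus\bZ$, and let $\mathcal B$ be the alphabet consisting of the functions $a_k(n)=n^{-k}$ and $b_k(n)=(n-\tau)^{-k}$ for $k\ge1$. For a word $f=f_1\cdots f_r$ in $\mathcal B$, put
\[
S_M(f)\coloneqq\sum_{0<n_1<\dots<n_r<M}f_1(n_1)\cdots f_r(n_r).
\]

\begin{lemma}\label{lem:indep}
A non-trivial $\bC$-linear combination of the $S_M(f)$ vanishes for only finitely many $M$. In particular, if $F\in\frH^1$ satisfies $Z_M(F)=0$ for infinitely many $M$, then $F=0$.
\end{lemma}
\begin{proof}
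By the Euler--Maclaurin formula and induction on $r$, each $S_M(f)$ has an asymptotic expansion $\sum_{i\ge0}p_i(\log M)M^{-i}$ with polynomials $p_i$. If a combination vanishes infinitely often, its expansion is zero. The combination is then \emph{negligible}, that is, $O(M^{-A})$ for every $A$.

Suppose, more generally, that a finite sum $\sum_fc_f(M)S_M(f)$ is negligible, where the $c_f$ are rational functions, not all zero. Choose such a sum for which the maximal length $r$ of a word is minimal and, subject to this, the number of words of length $r$ is minimal. Clearly $r\ge1$. We may assume that $c_{ge_0}=1$ for a word $g$ of length $r-1$ and a letter $e_0$. The difference of the values at $M+1$ and $M$ is again negligible, and the coefficient of $S_M(f)$ in it is
\[
c_f(M+1)-c_f(M)+\sum_{e\in\mathcal B}c_{fe}(M+1)e(M).
\]
By minimality, all these coefficients vanish. Hence the $c_{ge}$ are constants, and $\sum_ec_{ge}\,e(M)=c_g(M)-c_g(M+1)$. Write $e_0(M)=(M-\theta)^{-k}$. In the partial fraction expansions of both sides, add up the coefficients of $(M-\theta-n)^{-k}$ over $n\in\bZ$. The right side gives $0$, and the left side gives $1$ because $\tau\notin\bZ$. This is a contradiction.
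\end{proof}

\subsection{The kernels of $\phi_*$ and $\phi_{\sh}$}

\begin{proposition}\label{prop:ker}
Let $\bullet\in\{*,\sh\}$. If $\phi_\bullet(u)\equiv0\pmod t$, then $u\in I_\bullet+t\frH^1\jump{t}$. Moreover, $\ker\phi_\bullet=I_\bullet$.
\end{proposition}
\begin{proof}
We have $I_\bullet\subset\ker\phi_\bullet$ by \eqref{H}, \eqref{R}, \eqref{S}, \eqref{eq:factor} and Lemma~\ref{lem:indep}. Thus the second assertion follows from the first by iteration. For the first, set $t=0$, and keep the notation $I_\bullet$ for its image in $\frH^1$.

The case $\bullet=\sh$ is the result of Kaneko and Zagier quoted above. Indeed, each of the $r+1$ terms of $\phi_{\sh}(z_{\bk})$ is congruent to $z_{\bk}$ modulo $I_{\sh}$, and $\phi_{\sh}$ preserves the depth.

For $\bullet=*$, we have $\phi_*(u)\equiv\Psi(u)$ modulo $I_*$, where
\[
\Psi(z_{\bk})\coloneqq\sum_{i=0}^r(z_{k_1}\cdots z_{k_i})*(z_{k_{i+1}}\cdots z_{k_r}).
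\]
The map $\Psi$ is a weight-preserving endomorphism of the algebra $(\frH^1,*)$, and it multiplies indecomposables by $2$. Hence it is surjective, and so bijective, in each weight. It commutes with $\rho$, since $\rho$ is a $*$-automorphism. Therefore $\Psi(I_*)=I_*$, and $\phi_*(u)=0$ implies $u\in I_*$.
\end{proof}

\begin{remark}
By \eqref{H}, any $t$-adic polynomial relation among the $*$-truncated values alone can be made linear. So all such relations follow from \eqref{H} and \eqref{R}.
\end{remark}

\section{Relations between the two truncations at $t=0$}\label{sec:3}

\subsection{Equations for the two images}
In this subsection, we give conditions satisfied by the images of $\phi_{\sh}$ and $\phi_*$. We keep the variable $t$ here, since it will be needed in \S\ref{sec:4}.

Let $\frL\subset\frH$ be the free Lie algebra on $x,y$, and $\frL'$ the ideal of $\frL$ generated by $y$. Put
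\[
\xi\coloneqq x-\tfrac y2,\quad\Xi\coloneqq\ad\xi,\quad Y\coloneqq\ad y,\quad w\coloneqq\Xi y,\quad h\coloneqq Yw,\quad\ep\coloneqq-\tfrac t2 .
\]
Let $D$ be the derivation of $\frL$ with $D\xi=0$ and $Dy=y$, and set
\[
P\coloneqq\Xi+\ep(D-1),\qquad T\coloneqq\Xi+\tfrac12Y+\ep(D-2).
\]
We let $\frH[t]$ act on $\frL'[t]$ by $x\mapsto T$ and $y\mapsto Y$, and denote this action by a dot. Then $\xi+\ep$ acts as $P$. At $t=0$, this is the adjoint action.

\begin{lemma}\label{lem:sh}
For $v\in\frH^1\jump{t}$, there is a $\bQ[t]$-linear map $\ell\colon\frL'[t]\to\bQ\jump{t}$ such that
\[
\ell\circ T=0,\qquad\langle a,\phi_{\sh}(v)\rangle=\ell(a\cdot y)\quad(a\in\frH[t]),
\]
and $\ell(p)\equiv\langle p,vy\rangle\pmod t$ for all $p$.
\end{lemma}
\begin{proof}
Put $\ell'(p)\coloneqq\langle p,vy(1-tx)^{-1}\rangle$ and $T'p\coloneqq xp+p(t-x)$. Since $vy$ begins with $y$, we have $\ell'\circ T'=0$. Let $\vartheta$ be the anti-automorphism of $\frH[t]$ with $\vartheta(x)=t-x$ and $\vartheta(y)=-y$. If $\Delta_{\sh}(a)=\sum a'\otimes a''$, then $a(T',Y)y=\sum a'y\,\vartheta(a'')$. For $v=z_{\bk}$, cutting at each letter $y$ gives
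\[
\ell'\bigl(a(T',Y)y\bigr)=\sum_{i=0}^r\sum\langle a',z_{k_1}\cdots z_{k_i}\rangle
\bigl\langle\vartheta(a''),x^{k_{i+1}-1}y\cdots x^{k_r-1}y(1-tx)^{-1}\bigr\rangle .
\]
The last factor equals $\langle a'',\rho(z_{k_{i+1}}\cdots z_{k_r})\rangle$, because
\[
\langle(t-x)^j,(1-tx)^{-1}\rangle=\delta_{j,0},\qquad-\langle(t-x)^j,x^{k-1}\rangle=\langle z_{j+1},\rho(z_k)\rangle .
\]
Hence $\ell'(a(T',Y)y)=\langle a,\phi_{\sh}(v)\rangle$ for all $v$.

By Lazard elimination \cite{Re}, $\frL'$ is the free Lie algebra on the $\Xi^jy$, $j\ge0$. Let $\gamma$ be the automorphism of $\frL'[t]$ with $\gamma(\Xi^jy)=(\Xi-\ep)^jy$. It fixes $y$ and commutes with $Y$ and $D$. Comparing on generators, we find $\gamma\Xi=(\Xi-\ep D)\gamma$. As $T'=\Xi+\frac12Y-2\ep$, it follows that $T'\gamma=\gamma T$. Thus $\ell\coloneqq\ell'\circ\gamma$ has the required properties.
\end{proof}

Next put $\eta_k\coloneqq y(\xi+\ep)^{k-1}$ and $E\coloneqq\sum_{k\ge1}\eta_km^{-k}$, with an indeterminate $m$. Define $e_k\in\frH^1[t]$ by
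\[
\sum_{k\ge1}e_km^{-k}\coloneqq\log\frac{1+E/2}{1-E/2}=E+\frac{E^3}{12}+\frac{E^5}{80}+\cdots.
\]
The first of these are
\begin{equation}\label{eq:e}
\begin{gathered}
e_1=y,\qquad e_2=\eta_2,\qquad e_3=\eta_3+\tfrac1{12}y^3,\\
e_4=\eta_4+\tfrac1{12}(y^2\eta_2+y\eta_2y+\eta_2y^2),\qquad
e_5=\eta_5+\tfrac1{12}\sum_{i+j+l=5}\eta_i\eta_j\eta_l+\tfrac1{80}y^5.
\end{gathered}
\end{equation}
Let $\frk$ be the span of those Lie monomials in the $e_k$ in which the number of factors with even $k$ is even. We denote the transposes of $\rho$ and $\phi_*$, which are endomorphisms of $\frH^1[t]$, by $\rho^\vee$ and $\phi^\vee$.

\begin{lemma}\label{lem:har}
The $e_k$ generate the $\bQ[t]$-algebra $\frH^1[t]$, and
\begin{equation}\label{eq:rec}
\phi^\vee(1)=1,\qquad\phi^\vee(e_ka)=e_k\phi^\vee(a)+(-1)^k\phi^\vee(a)e_k\quad(a\in\frH^1[t]).
\end{equation}
Moreover, $\langle a\psi,\phi_*(u)\rangle=0$ for all $a\in\frH[t]$, $\psi\in\frk$ and $u\in\frH^1\jump{t}$.
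\end{lemma}
\begin{proof}
The series $g(n)\coloneqq1+\sum_kz_kn^{-k}=(n-x+y)(n-x)^{-1}$ is group-like for $\Delta_*$. The map $\rho^\vee$ is an anti-automorphism for concatenation, and $\rho^\vee(g(n))=g(t-n)$. Since $E=y(m-\xi-\ep)^{-1}$, we have $g(m+\frac t2)=(1+E/2)(1-E/2)^{-1}$. Hence the $e_k$ generate $\frH^1[t]$, are primitive for $\Delta_*$, and satisfy $\rho^\vee(e_k)=(-1)^ke_k$.

If $\Delta_*(a)=\sum a'\otimes a''$, then $\phi^\vee(a)=\sum a'\rho^\vee(a'')$, which gives \eqref{eq:rec}. An element $\psi\in\frk$ is primitive, and is fixed by the Lie automorphism $-\rho^\vee$. So $\phi^\vee(\psi)=\psi+\rho^\vee(\psi)=0$. By \eqref{eq:rec}, $\phi^\vee(a\psi)=0$ for all $a\in\frH^1[t]$. Finally, $x\frH[t]$ is orthogonal to $\frH^1\jump{t}$.
\end{proof}

Let $J\subset\frL'[t]$ be the $\frH[t]$-submodule generated by $\frk\cdot y$. The two lemmas show that, for the map $\ell$ attached to $v$,
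\begin{equation}\label{eq:key}
\phi_*(u)\equiv\phi_{\sh}(v)\pmod{t^N}\quad\Longrightarrow\quad\ell\bigl(J+T\frL'[t]\bigr)\equiv0\pmod{t^N}.
\end{equation}

\subsection{A form of $\mathfrak{sl}_2$}
For the rest of \S\ref{sec:3}, we set $t=0$. Then $J$ specializes to the ideal $J_0$ of $\frL$ generated by $\frk\cdot y$, which is graded by degree. In this subsection, we determine $\frL/J_0$.

Let $R\coloneqq\bQ[\alpha,\beta]$. Let $\frs$ be the Lie algebra over $R$ with basis $\xi,y,w$ and brackets
\[
[\xi,y]=w,\qquad[\xi,w]=\alpha y,\qquad[y,w]=-\beta\xi .
\]
Let $\varpi\colon\frL\to\frs$ be the homomorphism sending $\xi,y$ to the elements of the same names. It respects the degrees in $\xi$ and in $y$ if $\alpha$ and $\beta$ are given the bidegrees $(2,0)$ and $(0,2)$. In $\frs$ we have $h=-\beta\xi$ and
\begin{equation}\label{eq:table}
\Xi y=w,\quad\Xi w=\alpha y,\quad\Xi h=0,\qquad Yy=0,\quad Yw=h,\quad Yh=\beta w .
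\end{equation}
Consequently $\varpi(\frL')=\bQ y\oplus Rw\oplus R\,\Xi w\oplus Rh$.

Put $W\coloneqq R\xi+Rw$, so that $\frs=Ry\oplus W$. The operator $Y$ preserves the two summands and has image in $W$, while $\Xi$ maps each summand into the other. Every word in $\xi,y$ occurring in $e_k$ begins with $y$, and its number of letters $\xi$ is congruent to $k-1$ modulo $2$. Hence, in $\frs$,
\begin{equation}\label{eq:parity}
e_k\cdot\frs\subset W,\qquad e_k\cdot W=0\ \ (k\text{ even}),\qquad\frk\cdot y=0 .
\end{equation}

We shall also use the following identity of operators on $\frL$, obtained by expanding $[Y,[\Xi,[\Xi,Y]]]$:
\begin{equation}\label{eq:op}
\ad(Y\Xi w)=Y^2\Xi^2-\Xi^2Y^2+2\,\Xi Y\Xi Y-2\,Y\Xi Y\Xi .
\end{equation}

\begin{proposition}\label{prop:pres}
We have $J_0=\ker\varpi$.
\end{proposition}
\begin{proof}
By \eqref{eq:parity}, $\varpi$ factors through $L\coloneqq\frL/J_0$. We prove by induction on $s$ that it is injective on the part $L_s$ of degree $s$. This is clear for $s\le2$. Let $s\ge3$, so that $L_s=\Xi L_{s-1}+YL_{s-1}$. By the induction hypothesis, identities of degree less than $s$ can be checked in $\frs$. For a homogeneous $f\in R$ with $\deg f+2<s$, let $w_f\in L$ be the element of degree $\deg f+2$ corresponding to $fw$.

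If $s$ is odd, $L_s$ is spanned by the $\Xi w_f$ and $Yw_f$, for monomials $f$ of degree $s-3$. Their images $\alpha fy$ and $fh$ are linearly independent, as required.

Let $s$ be even. Then $L_s$ is spanned by the elements
\[
Y\Xi w_f,\quad\Xi Yw_f,\quad\Xi^2w_f,\quad Y^2w_f\qquad(f=\alpha^i\beta^j,\ 2i+2j=s-4).
\]

\emph{Step 1: $Y\Xi w_f=0$.} Let $\psi=y\psi'\in\frk$ have degree $s-1$. The words of $\psi'$ have an even number of letters $\xi$. So $\psi'\cdot y=\Xi w_{f(\psi)}$ for some $f(\psi)\in R$, and $Y\Xi w_{f(\psi)}=\psi\cdot y=0$. It suffices to show that the $f(\psi)$ span the part of $R$ of degree $s-4$.

For $\psi=e_{s-1}$, we have $f(\psi)\equiv\alpha^{(s-4)/2}\pmod\beta$. For $j\ge1$, take $\psi=[e_{2i+2},(\ad e_1)^{2j-1}e_2]$. Replacing $e_{2i+2}$ by $\eta_{2i+2}$ discards only words with more letters $y$, and changes $f(\psi)$ by a multiple of $\beta^{j+1}$. We have $(\ad e_1)^{2j-1}e_2=yq$, where $q=Y^{2j-1}\xi$ and $\varpi(q)=-\beta^{j-1}w$. In $\frs$,
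\[
\Xi^{2i+1}Y[q,y]-[q,Y\Xi^{2i+1}y]=2\alpha^i\beta^j\,\Xi w .
\]
Thus $f(\psi)\equiv2\alpha^i\beta^j\pmod{\beta^{j+1}}$, and the claim follows by triangularity.

\emph{Step 2: $\Xi Yw_f=0$.} For monomials $g,g'$, the Leibniz rule and a calculation in degree $s-1$ give
\begin{align*}
[w_g,w_{\alpha g'}]-[w_{\alpha g},w_{g'}]&=\Xi\bigl([w_g,\Xi w_{g'}]-[\Xi w_g,w_{g'}]\bigr)=-2\,\Xi Yw_f&&(f=\alpha gg'),\\
[w_g,w_{\beta g'}]-[w_{\beta g},w_{g'}]&=Y\bigl([w_g,Yw_{g'}]-[Yw_g,w_{g'}]\bigr)=2\,Y\Xi w_f=0&&(f=\beta gg').
\end{align*}
Moving the factors of $f$ from right to left one at a time, we obtain $2[w,w_f]=-2i\,\Xi Yw_f$. On the other hand, $[w,w_f]=[\Xi,Y]w_f=\Xi Yw_f$. Hence $\Xi Yw_f=0$.

\emph{Step 3.} Let $g$ be a monomial of degree $s-6$. In $L$ we have $Y\Xi w=0$ and $\Xi Yw_g=Y\Xi w_g=0$. Applying \eqref{eq:op} to $w_g$ gives $\Xi^2w_{\beta g}=Y^2w_{\alpha g}$. Therefore $L_s$ is spanned by one element for each monomial $f'$ of degree $s-2$, and the images $f'w$ of these elements are linearly independent.
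\end{proof}

\subsection{The intersection of the images}
The bases $(\xi,y)$ and $(x,y+\frac x2)$ of $\bQ x+\bQ y$ are dual to each other. Hence the $\eta_{\bk}\coloneqq\eta_{k_1}\cdots\eta_{k_r}$ and the $z^{1/2}_{\bk}$ are dual bases of $\frH^1$. By \eqref{eq:table}, we have in $\frs$
\[
\eta_b\cdot y=\alpha^{b/2-1}h\ \ (b\text{ even}),\qquad\eta_1\cdot h=\beta w,\qquad\eta_a\cdot w=\alpha^{(a-1)/2}h\ \ (a\text{ odd}),
\]
and $\eta_k$ kills $y$, $h$ and $w$ in all other cases. Thus, for a non-empty index $\bk$,
\begin{equation}\label{eq:eta}
\begin{cases}
\varpi(\eta_{\bk}\cdot y)=\alpha^{k/2-j-1}\beta^jh&\text{if $\bk$ occurs in the sum defining $C_{k,j}$},\\
\varpi(\eta_{\bk}\cdot y)\in Rw&\text{if $\bk$ occurs in none of these sums}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:inter}
Suppose that $\phi_*(u)\equiv\phi_{\sh}(v)\pmod t$, and let $\ell$ be attached to $v$ as in Lemma~\ref{lem:sh}. Then the reduction of $\ell$ modulo $t$ induces a linear form $\ell_0$ on $\varpi(\frL')$, and
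\[
\phi_{\sh}(v)\equiv\ell_0(y)+\sum_{k,j}\ell_0(\alpha^{k/2-j-1}\beta^jh)\,C_{k,j}\pmod t .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:key} and Proposition~\ref{prop:pres}, the form $\ell_0$ exists and kills $[x,\varpi(\frL')]$. This space contains $Rw$, because $w=[x,y]$, $\alpha fw=[x,f\,\Xi w]$ and $\beta fw=2[x,fh]$. The constant term of $\phi_{\sh}(v)$ is $\sum_{\bk}\ell_0(\eta_{\bk}\cdot y)z^{1/2}_{\bk}$, so the formula follows from \eqref{eq:eta}.
\end{proof}

The next proposition is the converse. In view of \eqref{eq:factor}, it proves Theorem~\ref{main1}.

\begin{proposition}\label{prop:C}
At $t=0$, we have $\phi_*(C_{k,j})=2C_{k,j}$ and $\phi_{\sh}(C_{k,j}^\flat)=C_{k,j}$.
\end{proposition}
\begin{proof}
Write $C=C_{k,j}$. Define an $R$-linear form $\kappa$ on $\frs$ by $\kappa(\xi)=-\alpha$, $\kappa(y)=-\beta/2$ and $\kappa(w)=0$. It kills $[x,\frs]$, and $\kappa(h)=\alpha\beta$. For $p\in\frL'$, let $\lambda(p)$ be the coefficient of $\alpha^{k/2-j}\beta^{j+1}$ in $\kappa(\varpi(p))$. Then
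\begin{equation}\label{eq:lambda}
\langle a,C\rangle=\lambda(a\cdot y)\qquad(a\in\frH).
\end{equation}
Indeed, this follows from \eqref{eq:eta} for $a\in y\frH$, and both sides vanish on $\bQ+x\frH$.

We claim that, for every non-empty product $a$ of the $e_i$, the identities $\phi^\vee(a)\cdot W=0$ and $\phi^\vee(a)\cdot y=2a\cdot y$ hold in $\frs$. For $a=e_i$, we have $\phi^\vee(a)=(1+(-1)^i)e_i$, and the claim follows from \eqref{eq:parity}, since $e_i\in\frk$ for odd $i$. If the claim holds for $a$, then $\phi^\vee(a)e_i$ kills $\frs$. By \eqref{eq:rec}, $\phi^\vee(e_ia)$ then acts as $e_i\phi^\vee(a)$, so the claim holds for $e_ia$. Together with \eqref{eq:lambda}, this gives $\phi_*(C)=2C$.

For $p\in\frL$, write $p=p_xx+p_yy$ with $p_x,p_y\in\frH$. Since $[p,q]_y=pq_y-qp_y$, the map $p\mapsto p_y\cdot y$ is the derivation of $\frL$ with $x\mapsto0$ and $y\mapsto y$; this is a form of the Dynkin--Specht--Wever lemma. Let $a$ be a word in $x,y$ with $r$ letters $y$, and put $p=a\cdot y$. Lemma~\ref{lem:sh} and \eqref{eq:lambda} give
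\[
\langle a,\phi_{\sh}(C)\rangle=\langle p,Cy\rangle=\langle p_y,C\rangle=\lambda(p_y\cdot y)=(r+1)\langle a,C\rangle .
\]
As $\phi_{\sh}$ preserves the depth, we conclude that $\phi_{\sh}(C^\flat)=C$.
\end{proof}

\section{The $t$-adic relations}\label{sec:4}

\subsection{The obstruction modulo $t^2$}
In this subsection, we work in
\[
Q\coloneqq\frL'[t]\big/\bigl(J+t^2\frL'[t]\bigr),
\]
on which $P$, $T$ and $Y$ act. The image of $\ep J_0$ in $Q$ is zero. By Proposition~\ref{prop:pres}, the class of $\ep p$ for $p\in\frL'$ therefore depends only on $\varpi(p)$, and we denote it also by $\ep\varpi(p)$. The same proposition shows that $DJ_0\subset J_0$. Hence $\Xi=P-\ep(D-1)$ acts on $Q$ as well.

\begin{lemma}\label{lem:obs}
For every $f\in R$, we have $\ep f\beta h\in TQ$.
\end{lemma}
\begin{proof}
We write out the equation $\psi\cdot y=0$ for six elements $\psi\in\frk$, using \eqref{eq:e}. Recall that $\eta_k$ acts as $YP^{k-1}$. We have $P^iy=\Xi^iy$, $e_1\cdot y=0$ and $e_2\cdot y=h$. Put $c_i\coloneqq e_2\cdot Y^ih=YPY^ih$.

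(a) The element $e_3$ gives $Y\Xi w=0$. Hence $\Xi h=[w,w]+Y\Xi w=0$, so that
\[
Ph=\ep h,\qquad c_0=\ep Yh .
\]

(b) The element $[e_2,[e_1,e_2]]$ gives $2c_1-Yc_0=0$. Also, the operator $[Y,[Y,P]]=-\ad h$ kills $h$, whence $Y^2c_0-2Yc_1+c_2=0$. Thus
\[
c_1=\tfrac12\ep Y^2h,\qquad c_2=0 .
\]

(c) The element $[e_2,(\ad e_1)^3e_2]$ gives $2c_3-3Yc_2+3Y^2c_1-Y^3c_0=0$. Thus
\[
c_3=-\tfrac14\ep Y^4h .
\]

(d) The element $e_5$ gives $Y\Xi^3w+\frac1{12}(Yc_0+c_1)=0$, that is, $Y\Xi^3w=-\frac18\ep Y^2h$. Moreover, $0=[\Xi w,\Xi w]=\Xi^2Y\Xi w-2\,\Xi Y\Xi^2w+Y\Xi^3w$. Thus
\[
\Xi Y\Xi^2w=-\tfrac1{16}\ep Y^2h .
\]

(e) We have
\begin{align*}
e_2e_4\cdot y&=Y(\Xi+\ep)Y\Xi^2w+\tfrac1{12}c_2=\ep Y^2\Xi^2w-\tfrac1{16}\ep Y^3h,\\
e_4e_2\cdot y&=YP^3h+\tfrac1{12}(Y^2c_0+Yc_1+c_2)=\tfrac18\ep Y^3h .
\end{align*}
By \eqref{eq:table}, the element $[e_2,e_4]$ therefore gives
\begin{equation}\label{eq:obs1}
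\ep\bigl(\alpha-\tfrac3{16}\beta\bigr)\beta w=0 .
\end{equation}

(f) The element $[e_2,[e_3,e_2]]$ gives $2e_2e_3\cdot h=e_3\cdot c_0$. The left side is $\frac16c_3=-\frac1{24}\ep Y^4h$, and the right side is $\ep(Y\Xi^2Yh+\frac1{12}Y^4h)$. Thus
\begin{equation}\label{eq:obs2}
\ep\bigl(\alpha+\tfrac18\beta\bigr)\beta h=0 .
\end{equation}

The operators $\Xi^2$ and $Y^2$ act on $Rw$ as $\alpha$ and $\beta$. Applying them and then $Y$ to \eqref{eq:obs1}, we obtain $\ep f(\alpha-\frac3{16}\beta)\beta h=0$ for all $f\in R$. Comparison with \eqref{eq:obs2} gives $\ep\beta^2h=0$, and applying powers of $Y^2$ gives $\ep\beta^jh=0$ for all $j\ge2$. Consequently $\ep f\beta h=f(0,0)\,\ep\beta h$ for all $f\in R$.

It remains to show that $\ep\beta h=\ep Y^2h$ lies in $TQ$. By (a), we have $[Y\Xi w,w]=-[\Xi,Y]Y\Xi w=0$. So \eqref{eq:op}, applied to $w$, gives $\Xi^2Y^2w=Y^2\Xi^2w$. Further, $Y\Xi Yh=c_1-2\ep Y^2h=-\frac32\ep Y^2h$. Therefore
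\begin{align*}
T\bigl(\tfrac12\Xi Yh-Y\Xi^2w-\tfrac12\ep Yh\bigr)
&=\tfrac12(\Xi^2Y^2w-Y^2\Xi^2w)+\tfrac14Y\Xi Yh-\Xi Y\Xi^2w-\tfrac14\ep Y^2h\\
&=\bigl(-\tfrac38+\tfrac1{16}-\tfrac14\bigr)\ep Y^2h=-\tfrac9{16}\ep Y^2h .\qedhere
\end{align*}
\end{proof}

\subsection{Completeness for linear relations}

\begin{proof}[Proof of Theorem~\ref{main2}]
Condition (3) implies (2) by \eqref{H}, \eqref{S}, \eqref{R}, \eqref{D} and Theorem~\ref{main1}. Clearly (2) implies (1).

Assume (1). By \eqref{eq:factor} and Lemma~\ref{lem:indep}, applied to the coefficient of each power of $t$, we have
\[
\phi_*(u)\equiv\phi_{\sh}(v)\pmod{t^N}.
\]
Note that $\phi_\bullet(1)=1$, and $\phi_\bullet(z_k)\equiv2C_{k,0}\pmod t$ for even $k$. So Proposition~\ref{prop:inter} provides $d_0\in\mathfrak D$ such that
\[
\phi_{\sh}(v)\equiv\phi_{\sh}(d_0)+C\pmod t,\qquad C\coloneqq\sum_{k}\sum_{j\ge1}\ell_0(\alpha^{k/2-j-1}\beta^jh)\,C_{k,j}\in\mathfrak C .
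\]
By Propositions~\ref{prop:C} and~\ref{prop:ker}, there are $u',v'\in\frH^1\jump{t}$ with
\[
u\equiv d_0+\tfrac12C+tu'\pmod{I_*},\qquad v\equiv d_0+C^\flat+tv'\pmod{I_{\sh}}.
\]
This proves (3) if $N=1$.

Let $N\ge2$. By \eqref{eq:key}, $\ell$ induces a map $Q\to\bQ[t]/(t^2)$ that kills $TQ$. Lemma~\ref{lem:obs} then gives $\ell_0(f\beta h)=0$ for all $f\in R$. Hence $C=0$, and so $\phi_*(u')\equiv\phi_{\sh}(v')\pmod{t^{N-1}}$. For finite $N$, condition (3) follows by induction. For $N=\infty$, repeating the argument produces $d_0,d_1,\dots\in\mathfrak D$. Since $I_*$ and $I_{\sh}$ are closed, $d=\sum_nd_nt^n$ satisfies (3).
\end{proof}

\begin{remark}\label{rem:count}
At $t=0$, the map $(u,v)\mapsto\phi_*(u)$ sends the relations with $C=0$ into $\mathfrak D$. It sends $(\frac12C_{k,j},C_{k,j}^\flat)$ to $C_{k,j}$, whose largest depth is $2j+1$. So the relations of Theorem~\ref{main1} with $j\ge1$ are linearly independent modulo the others. By the above proof, no non-trivial combination of them is the reduction of a relation modulo $t^2$.
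\end{remark}

\section{Polynomial relations}\label{sec:5}

\subsection{Relations with finitely many terms}

\begin{proof}[Proof of Theorem~\ref{main3}]
Modulo \eqref{H} and \eqref{D}, every polynomial in the values becomes a polynomial in
\begin{equation}\label{eq:gens}
\zeta^*_{\wcS,M}(\bk)\quad(z_{\bk}\text{ a Lyndon word}),\qquad\zeta^{\sh}_{\wcS,M}(\bk)\quad(\dep(\bk)\ge2).
\end{equation}
We must show that, at $t=\tau$, these are algebraically independent as functions on any infinite set of integers $M$.

Let $\mathfrak A$ be the $\bC$-span of the words in $\mathcal B$. By partial fractions, the span of $\mathcal B$ is closed under multiplication. So $\mathfrak A$ has a quasi-shuffle product $*$, defined as in \S\ref{subsec:prelim}, for which each $S_M$ is a homomorphism. We shall represent the values \eqref{eq:gens} by elements of $\mathfrak A$. By Lemma~\ref{lem:indep}, it is enough to prove that these elements are algebraically independent. The graded algebra of $\mathfrak A$ for the filtration by length is the shuffle algebra on $\mathcal B$, which is a polynomial algebra. Hence it suffices to show that their leading parts are linearly independent modulo products.

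Write $a_{\bk}=a_{k_1}\cdots a_{k_r}$. The value $\zeta^*_{\wcS,M}(\bk)$ is represented by
\[
\sum_{i=0}^r(-1)^{k_{i+1}+\dots+k_r}(a_{k_1}\cdots a_{k_i})*(b_{k_r}\cdots b_{k_{i+1}}).
\]
Its leading part is $a_{\bk}\pm b_{k_r}\cdots b_{k_1}$ modulo products.

For $\zeta^{\sh}_{\wcS,M}(\bk)$, the term $i=r$ of the definition is $S_M(a_{\bk})$. For $i<r$, we use the partial fraction identity in the proof of \cite[Lemma 2.4]{OSY}. It says that the functions $1/(p_1(p_1+p_2)\cdots(p_1+\dots+p_n))$ multiply according to the shuffle of their lists of variables. Apply it to lists indexed by the letters of the two words in
\begin{equation}\label{eq:marked}
z_{k_1}\cdots z_{k_i}\ \sh\ \tilde yx^{k_r-1}z_{k_{r-1}}\cdots z_{k_{i+1}},
\end{equation}
where $\tilde y$ is a marked copy of $y$. We give a variable the value $0$ at a letter $x$, a positive integer at a letter $y$, and a positive integer minus $\tau$ at $\tilde y$. Now sum over all choices of these integers with total less than $M$. It follows that the $i$-th term is represented by $(-1)^{k_{i+1}+\dots+k_r}$ times \eqref{eq:marked}, read as follows: each block $yx^{l-1}$ before $\tilde y$ stands for $a_l$, and each block from $\tilde y$ onwards stands for $b_l$.

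All the resulting words have length $r$. Those with exactly one letter $b_l$ come from $i=r-1$, and for $r\ge2$ their sum is
\begin{equation}\label{eq:oneb}
(-1)^{k_r}\sum_{j=0}^{k_{r-1}-1}\binom{k_r+j-1}{j}a_{k_1}\cdots a_{k_{r-2}}a_{k_{r-1}-j}\,b_{k_r+j}.
\end{equation}
The words $a_{\bl}b_l$ are linearly independent modulo products. Indeed, the Lie elements $[a_{l_1},[\dots,[a_{l_{r-1}},b_l]\dots]]$ are dual to them and orthogonal to products. By triangularity, the elements \eqref{eq:oneb} are also linearly independent modulo products.

The space of products is graded by the length and by the number of letters $b_l$. Consider a linear relation modulo products among the leading parts of length $r$. If $r\ge2$, its component with one letter $b_l$ shows that the coefficients of the $\sh$-truncated values vanish; if $r=1$, no such value occurs. The component with no letter $b_l$ is then a relation among the Lyndon words $a_{\bk}$, so it is trivial.
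\end{proof}

\subsection{Further non-linear relations}
In this subsection, we show that linearity cannot be dropped from Theorem~\ref{main2}. We say that a relation \emph{does not follow} from a list of relations if some family of values satisfies the list but not the relation.

\begin{proposition}\label{prop:counter}
\leavevmode
\begin{enumerate}
\item Write $\sigma(\bk)=\zeta^{\sh}_{\cS,M}(\bk)$. For every $M$, we have
\[
3\sigma(2,2,2)-24\sigma(1,5)+8\sigma(6)=3\sigma(2)\sigma(2,2)+6\sigma(2)\sigma(4)-\sigma(2)^3 .
\]
This does not follow from \eqref{H} and the linear relations at $t=0$.
\item Put $\delta_M(i,j)\coloneqq Z^*_{\wcS,M}(z_i\rho(z_j))-Z^{\sh}_{\wcS,M}(z_i\rho(z_j))\in\bQ\jump{t}$. The $\delta_M(i,j)$ with $i\le j$ and $i+j\le8$ satisfy a polynomial relation over $\bQ$, valid for all $M$, which does not follow from \eqref{H}, \eqref{S}, \eqref{R} and \eqref{D}.
\end{enumerate}
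\end{proposition}
\begin{proof}
(1) At $t=0$, we have $\phi_{\sh}(z_{2k})=2z_{2k}$ and
\begin{gather*}
\phi_{\sh}(z_{2,2})=4(z_{2,2}+z_{1,3}),\qquad\phi_{\sh}(z_{1,5})=-(z_{1,5}+z_{2,4}+z_{3,3}+z_{4,2}),\\
\phi_{\sh}(z_{2,2,2})=8(z_{2,2,2}+z_{1,2,3}+z_{1,3,2}+z_{2,1,3}).
\end{gather*}
Hence $\phi_{\sh}(\frac18z_{2,2,2}-z_{1,5})=z_2*z_{1,3}+z_{2,2,2}+z_{2,4}+z_{4,2}$. Put $p_k=\zeta_M(k)=\sigma(k)/2$ for even $k$. The identity follows by applying $Z_M$ and substituting
\begin{gather*}
\zeta_M(1,3)=\tfrac14\sigma(2,2)-\tfrac12(p_2^2-p_4),\qquad\zeta_M(2,4)+\zeta_M(4,2)=p_2p_4-p_6,\\
\zeta_M(2,2,2)=\tfrac16(p_2^3-3p_2p_4+2p_6).
\end{gather*}
Choose a linear form $\chi$ on $\frH^1$, supported in weight $4$, that kills $C_{4,0}$ and $C_{4,1}$ but not $z_{2,2}+z_{1,3}$. Take the values at $M=2$, and add $\chi\circ\phi_{\sh}$ to the $\sh$-truncated ones. This does not affect \eqref{H}, and it preserves all linear relations by Proposition~\ref{prop:inter}. In the identity, it changes only $\sigma(2,2)$, whose coefficient is $3\sigma(2)=6$.

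(2) Since $\rho^2=\mathrm{id}$, we have
\begin{equation}\label{eq:dep2}
\phi_\bullet(z_i\rho(z_j))=z_i\rho(z_j)+z_j\rho(z_i)+z_i\bullet z_j .
\end{equation}
Thus $\delta_M(i,j)=Z_M(z_i*z_j-z_i\sh z_j)$. Put
\begin{gather*}
A(a)=\sum_i\zeta_M(i)a^{i-1},\qquad B(a,b)=\sum_{i,j}\zeta_M(i,j)a^{i-1}b^{j-1},\\
G(a,b)=\sum_{i,j}\delta_M(i,j)a^{i-1}b^{j-1}.
\end{gather*}
The two product formulas read
\begin{align*}
G(a,b)&=A(a)A(b)-B(a,a+b)-B(b,a+b),\\
B(a,b)+B(b,a)&=A(a)A(b)-\frac{A(a)-A(b)}{a-b}.
\end{align*}
Let $a+b+c=0$ and $A^-(a)=A(a)-A(-a)$. Summing over the cyclic permutations of $(a,b,c)$, we obtain
\[
\sum_{\mathrm{cyc}}\bigl(G(a,b)+G(-a,-b)\bigr)=\sum_{\mathrm{cyc}}\Bigl(A^-(a)A^-(b)+\frac{A^-(a)+A^-(b)}{a+b}\Bigr).
\]
Consider the terms of degree at most $6$. As $G$ ranges over symmetric polynomials, the left side ranges over all even symmetric polynomials in $a,b,c$ on the plane $a+b+c=0$. In these degrees, they form a space of dimension $5$. The right side involves only the four numbers $\zeta_M(2)$, $\zeta_M(4)$, $\zeta_M(6)$ and $\zeta_M(8)$. So five independent linear forms in the $\delta_M(i,j)$ are fixed polynomials in four quantities. Hence some non-zero polynomial $\Pi$ vanishes at $(\delta_M(i,j))_{i\le j,\,i+j\le8}$ for all $M$.

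Now let $\chi\colon\frH^1\jump{t}\to\bQ\jump{t}$ be any continuous linear form supported in depth two. Take the values at $M=1$, and add $\chi\circ\phi_{\sh}$ to the $\sh$-truncated ones. The resulting family satisfies \eqref{H}, \eqref{S}, \eqref{R} and \eqref{D}, and has $\delta(i,j)=-\chi(\phi_{\sh}(z_i\rho(z_j)))$. The functions $n^{-k}$ and $(t-n)^{-k}$ are linearly independent over $\bQ\jump{t}$. So the same holds for the $z_k$ and $\rho(z_k)$, and hence for the elements \eqref{eq:dep2} with $\bullet=\sh$ and $i\le j$. As $\chi$ varies, the tuples $(\delta(i,j))_{i\le j,\,i+j\le8}$ therefore fill a $\bQ\jump{t}$-submodule of full rank, on which $\Pi$ cannot vanish identically.
\end{proof}

\end{document}
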